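\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{examp*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\lad}{\operatorname{lad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Irreducible reductions of spin characters]{Irreducible reductions of spin characters of the symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which spin characters of the covering groups $\wt S_n$ and $\wt A_n$ remain irreducible modulo a prime $p\geq5$. We give an explicit answer, in blocks of any weight, for every strict partition which does not contain both the part $p$ and two parts with sum $3p$. For the remaining partitions we reduce the question to the finitely many whose parts are all less than $3p$. That finite set remains open.

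One step of the proof is a spin version of Carter's criterion, valid for all odd primes. For $p=3$ it settles the infinite family left out of the classification of Fayers and Morotti.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. One of the first questions about the decomposition matrix of $G$ is which ordinary irreducible characters remain irreducible modulo $p$. For the symmetric groups and odd $p$, the answer was conjectured by James and Mathas and proved by Lyle and Fayers \cite{Ly,F1}.

For the spin characters of the covering groups $\wt S_n$ and $\wt A_n$, Fayers \cite{F2} solved the problem for $p=2$. Fayers and Morotti \cite{FM} solved it for $p=3$, apart from an infinite family of \textsl{special} partitions. For $p\geq5$ the answer has been known for particular families, such as the basic and second basic spin characters \cite{W} and the RoCK blocks of abelian defect \cite{FKM}. We know of no earlier classification for any prime $p\geq5$.

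Leabovich and Schaps \cite{LS} showed that the Scopes involutions $K_i$ give Morita equivalences between the spin blocks at the two ends of a maximal $i$-string, possibly crossing over between $\wt S_n$ and $\wt A_n$. This makes our problem finite for each weight. We apply the same involutions to individual partitions, also in the interior of a string, and so treat all weights together.

In $\S2$ we recall the results which we need, and in $\S3$ we derive some tests for irreducibility. In $\S4$ and $\S5$ we construct irreducible reductions.

The spin characters are labeled by the strict partitions $\la$ of $n$, which we identify with their sets of parts. Let $\ell(\la)$ be the number of parts and $h(\la)$ the number of parts divisible by $p$. The \textbf{parity} of $\la$ is that of $n-\ell(\la)$. We call $\la$ \textbf{homogeneous} if all composition factors of the reduction of the corresponding supermodule are isomorphic. All congruences are modulo $p$.

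Let $u=u_\la$ be the odd function on $\mathbb Z$ with $u(x)=1$ for $x\in\la$ and $u(x)=-1$ for all other $x>0$. Put $\partial_d(x)=u(x)-u(x-d)$.
\begin{itemize}
\item An \textbf{inversion} of $\la$ is a triple $(d,x,x')$, where $d$ is a positive multiple of $p$, such that $d/2\leq x<x'$ and $\partial_d(x)<0<\partial_d(x')$. A partition without inversions is \textbf{settled}. Roughly, no $d$-bar can be removed above a place where one can be added.
\item For $1\leq j\leq p-1$, runner $j$ of a strict partition $\beta$ is \textbf{full} if the parts congruent to $j$ are $j,j+p,\dots,j+(m-1)p$ for some $m$, and no part is congruent to $-j$. For a partition $\alpha$, we say that $\beta+p\alpha$ is \textbf{stacked} on $\beta$ if $\alpha=\varnothing$ or the $\ell(\alpha)$ largest parts of $\beta$ lie on one full runner.
\item A partition is \textbf{Carter} if any two hook lengths in the same column have the same $p$-adic valuation.
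\item A strict partition is \textbf{exceptional} if it has the part $p$ and also two parts with sum $3p$.
\end{itemize}

\begin{thm*}
Let $p\geq5$ and let $\la$ be a strict partition of $n\geq2$.
\begin{enumerate}
\item The characters of $\wt S_n$ labeled by $\la$ are irreducible modulo $p$ if and only if $\la$ is homogeneous and either $h(\la)=0$, or $h(\la)=1$ and $\la$ is odd. The same holds for $\wt A_n$ with ``even'' in place of ``odd''.
\item Suppose that $h(\la)\leq1$ and $\la$ is not exceptional. Then $\la$ is homogeneous if and only if $\la=(kp)$ for some $k$, or $\la=\beta+p\alpha$ is stacked on a settled partition $\beta$ and $\alpha$ is Carter.
\item Suppose that $h(\la)=1$, $\la$ is exceptional and $\la_1>3p$. Then $\la$ is homogeneous if and only if $\la=\beta+p\alpha$ as in (2) and $\beta^\circ$ is homogeneous. Here $\beta^\circ$ is a partition with all parts less than $3p$, obtained from $\beta$ by Scopes involutions as in Proposition~\ref{settled}.
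\end{enumerate}
\end{thm*}

Part (1) is a standard consequence of the regularization theorem \cite{BK3}. The new results are (2) and (3). For each $p$ they reduce the problem, for all $n$, to the exceptional partitions with $\la_1<3p$. For these we obtain only necessary conditions.

In $\S6$ we prove that the conditions are necessary. Finally, in $\S7$, we complete the proof and give examples.

\section{Definitions and notation}

Let $p=2t+1$, and let $(\mathcal K,\mathcal O,\mathcal F)$ be a sufficiently large $p$-modular system with $\mathcal F$ algebraically closed. We assume $p\geq5$, except that Lemma~\ref{ladder}(1) and Theorem~\ref{carter} also hold for $p=3$, with the same proofs.

\subsection{Strict partitions and Scopes involutions}
For $z\in\mathbb Z$, let $\res(z)$ be the $i\in\{0,\dots,t\}$ such that $z\equiv i+1$ or $z\equiv-i$. The node $(r,c)$ of a Young diagram has residue $\res(c)$. The \textsl{content} of a partition is the multiset of its residues. It determines the $p$-bar core and the weight, and hence, for each $j$, the number of parts $\equiv j$ minus the number of parts $\equiv-j$.

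\begin{defn}
Cut $\mathbb Z$ between $z-1$ and $z$ whenever $\res(z)\neq i$. The resulting intervals are the \textsl{$i$-cells}. Apart from single points, they are pairs if $i\neq0$, and the triples $\{kp-1,kp,kp+1\}$ if $i=0$. Define $\la^{-i}$, $\la^{+i}$ and $K_i\la$ by rearranging the values of $u_\la$ on every $i$-cell in decreasing, increasing and reversed order, respectively.
\end{defn}

Thus $\la^{-i}$ and $\la^{+i}$ arise by removing or adding as many $i$-nodes as strictness allows, and $K_i$ is the involution of \cite{LS}. Put $\eps_i(\la)=|\la|-|\la^{-i}|$. A cell is \textsl{removable} if $u$ is not weakly decreasing on it, and \textsl{addable} if $u$ is not weakly increasing on it. Such a cell yields a removable, respectively addable, $i$-node. These properties are unchanged by negating the cell, so when comparing the positions of cells we take them with non-negative midpoints.

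\begin{defn}
The partition $\la$ is \textsl{$i$-extremal} if it equals $\la^{-i}$ or $\la^{+i}$. Then $K_i\la$ is the other one, and we call $\la\mapsto K_i\la$ an \textsl{allowed move}.
\end{defn}

The partitions $\la^{-i}$ and $\la^{+i}$ have the same weight. The weight is a strictly concave function along an $i$-string, so their weight is less than that of $\la$ unless $\la$ is $i$-extremal.

A \textsl{tableau} of $\la/\nu$ is a chain of strict partitions from $\nu$ to $\la$ which adds one node at a time. Its \textsl{word} is the sequence of residues added. Let $\tau(\la/\nu)$ be the number of tableaux, and $\ch(\la/\nu)$ the sum of their words. We omit $\nu$ when it is empty. The node $(r,c)$ lies in the \textsl{ladder} numbered
\[
\lad(r,c)=(p-1)(r-1)+c-1-\Big\lfloor\frac{c-1}p\Big\rfloor=\lad(1,c+p(r-1)).
\]
The ladders have residues $0,1,\dots,t,\dots,1$, repeated with period $p-1$. The \textsl{ladder word} of a partition lists its residues ladder by ladder. For strict $\la$ it is a word of $\la$, since $\lad(r-1,c+1)<\lad(r,c)$.

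\subsection{Words and crystal graphs}
All modules are supermodules, taken up to parity shift. The simple spin modules are the $S(\la)$ over $\mathcal K$, for $\la$ strict, and the $D(\mu)$ over $\mathcal F$, for $\mu$ restricted and $p$-strict. Tensoring with a Clifford algebra turns spin modules into modules for the Sergeev algebra $\mathcal Y_n$, and does not affect homogeneity.

The algebra $\mathcal Y_n$ is a quotient of the affine Sergeev algebra. An integral module $M$ for the latter has a formal character $\ch M$, which is a sum of words. The reduction of $S(\la)$ has character a positive multiple of $\ch\la$. Similarly, $\ch(\la/\nu)$ is proportional to the character of a module. We call a character homogeneous if it is a multiple of a simple character. We write $M\circ N$ for the induction product, $L(i)$ for the simple module with word $i$, and $\eps_i(M)$ for the largest $a$ such that some word of $M$ ends in $i^a$.

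We use the following results. For the first three see \cite[Part II]{K}.
\begin{itemize}
\item[(F1)] Simple modules are self-dual and have linearly independent characters. For simple $M$ and $N$, the dual of $M\circ N$ is $N\circ M$. The module $M\circ N$ is a direct sum of copies of one whose character is the shuffle product $\ch M*\ch N$.
\item[(F2)] Let $M$ be simple and $a=\eps_i(M)$. The terms of $\ch M$ ending in $i^a$ sum to $a!\,(\ch N)\,i^a$, with $N$ simple and $\eps_i(N)=0$. Conversely, any such $N$ and $a$ determine $M$. The head of $N\circ L(i)^{\circ a}$ is a sum of copies of $M$, and $M$ does not occur in its radical. The same holds for the beginnings of words.
\item[(F3)] Let $\Lambda$ be a dominant weight of type $A^{(2)}_{2t}$. The simple modules which, for every $i$, have no word beginning with more than $\langle h_i,\Lambda\rangle$ letters $i$ form the crystal $B(\Lambda)$. The operator $\tilde f_i$ sends $M$ to the simple module in the head of $M\circ L(i)$. For $\Lambda=\Lambda_0$ these modules are the $D(\mu)$, and the crystal is given by the signature rule recalled in \cite[\S2]{LS}. If $f_i$ denotes $i$-induction, then $D(\tilde f_i\mu)$ occurs in $f_iD(\mu)$, and the last non-zero $f_i^aD(\mu)$ is homogeneous.
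\item[(F4)] (\cite{BK3}; the two labelings of the simple modules agree by \cite{KS}.) Every composition factor $D(\mu)$ of the reduction of $S(\la)$ has the content of $\la$, and $\mu\trianglelefteq\la$ in the dominance order. One of these factors has multiplicity $2^{(h(\la)+x-y)/2}$. Here $x,y\in\{0,1\}$, and $2^x$ and $2^y$ are the lengths of $S(\la)$ and of that factor as ungraded modules. We have $x=1$ exactly when $\la$ is odd.
\item[(F5)] Every $D(\mu)$ has among its words the ladder word of some restricted $p$-strict partition. Indeed, the monomials given by these words form a basis of the basic representation $V(\Lambda_0)$ \cite{LT}, and the simple characters are non-zero linear forms on $V(\Lambda_0)$ \cite{K}.
\end{itemize}

\section{Homogeneous partitions on an $i$-string}

The method of removing or adding all the $i$-nodes, and the use of ladders with it, come from the earlier work on this problem \cite{F1,F2,FM}.

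\begin{lem}\label{sort}
If $\la$ is homogeneous, then so are $\la^{-i}$ and $\la^{+i}$. In particular, allowed moves preserve homogeneity in both directions.
\end{lem}

\begin{proof}
By the branching rule, the last non-zero power of $i$-restriction sends $S(\la)$ to a multiple of $S(\la^{-i})$, and that of $i$-induction sends it to a multiple of $S(\la^{+i})$. Apply (F2) and (F3).
\end{proof}

\begin{lem}\label{compare}
Let $\la$ be homogeneous, and let $\mu$ be strict with $|\mu|=|\la|$ and $\mu^{-i}=\la^{-i}=\nu$. Then
\[
\frac{\ch\la}{\tau(\la/\nu)}\leq\frac{\ch\mu}{\tau(\mu/\nu)}
\]
coefficient by coefficient. In particular, every word of $\la$ is a word of $\mu$.
\end{lem}

\begin{proof}
Put $a=\eps_i(\la)$. On both sides the terms ending in $i^a$ sum to $(\ch\nu)\,i^a$. The left side is $c\ch D$ with $D$ simple. By (F1) and (F2), $D$ also occurs in the right side with coefficient $c$.
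\end{proof}

\begin{lem}\label{ladder}
Let $\Sigma(\la)$ be the sum of the ladder numbers of the nodes of $\la$.
\begin{enumerate}
\item If the ladder word of $\la$ is a word of $\mu$, then $\Sigma(\mu)\leq\Sigma(\la)$.
\item If $\la$ is homogeneous, with a removable $i$-node $R$ and an addable $i$-node $A$ coming from different cells, then $\lad R\geq\lad A$.
\end{enumerate}
\end{lem}

\begin{proof}
Assign the time $s$ to the letters coming from ladder $s$, and take a tableau of $\mu$ with this word. The nodes $(r,1)$ are added at times divisible by $p-1$. These times are distinct, since $(r,2)$ is added between $(r,1)$ and $(r+1,1)$. Along a row, the time increases whenever the residue changes. Hence every node is added at a time no less than its ladder number, and summing gives (1). For (2), apply (1) and Lemma~\ref{compare} to $\mu=\la-R+A$.
\end{proof}

\begin{lem}\label{mult}
\begin{enumerate}
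\item If $\la$ is homogeneous and $kp-1,kp+1\in\la$, then $kp\in\la$. Consequently every multiple of $p$ in $\la^{\pm i}$ is a part of $\la$.
\item If $M$ and $N$ are simple and $M\circ N$ is homogeneous, then $M\circ N$ is semisimple and isomorphic to $N\circ M$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a word of a simple module is obtained by repeatedly stripping off a maximal power of a letter, always from the same end. If the exponents are $a_1,a_2,\dots$, then by (F2) its coefficient is $\prod a_s!$.

(1) Write $\ch\la=c(\la)\ch D$ with $D$ simple. By the proof of Lemma~\ref{ladder}, the ladder word of $\la$ is obtained by stripping from the left. Within a ladder the nodes may be added in any order, except that $(r,kp)$ precedes $(r,kp+1)$. Thus $c(\la)=2^{-q(\la)}$, where $q(\la)$ counts the nodes in columns $p+1,2p+1,\dots$.

Put $\nu=\la^{-0}$. By (F2) we also have
\[
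c(\la)=c(\nu)\,\tau(\la/\nu)/\eps_0(\la)!=2^{-e}c(\nu).
\]
Here $e$ counts the positive triples with pattern $001$ or $011$, where $1$ marks a part. But $q(\la)-q(\nu)$ counts those with pattern $001$, $011$ or $101$. So $101$ does not occur.

(2) Strip $M$ and $N$ from the right along the same sequence of residues, with exponents $m_s$ and $n_s$. The exponents for $\ch M*\ch N$ are then $m_s+n_s$, and the coefficient is $\prod(m_s+n_s)!$. Thus $\ch M*\ch N$, being homogeneous, is a simple character. Now use (F1).
\end{proof}

\section{Settled partitions}

\begin{defn}
A part $b$ of $\la$ is \textsl{isolated} if $b\geq p$ and $\la$ has no part in the interval $[b-p,b)$.
\end{defn}

\begin{lem}\label{shape}
Let $\beta$ be settled, with $h(\beta)\leq1$.
\begin{enumerate}
\item The only multiple of $p$ which can be a part is $p$. If $p\in\beta$ and $0<z<p$, then $z$ or $p-z$ is a part.
\item If $x\in\beta$, $y\notin\beta$, $0<y<x$ and $x\equiv y$, then $p\in\beta$ and $x=y+p<2p$.
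\item If the sum $d$ of two distinct parts is a multiple of $p$ other than $p$, then $p\in\beta$ and $d\in\{2p,3p\}$.
\item No part is isolated.
\item No addable node is in a lower row than a removable node of the same residue.
\item An allowed move sends $\beta$ to a settled partition, which is exceptional if and only if $\beta$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A part $kp$ with $k\geq2$ gives the inversion $(p,p,kp)$. If $p\in\beta$ and $z,p-z\notin\beta$ with $z>p/2$, then $(p,z,p)$ is an inversion.

(2) Put $d=x-y$. Since $(d,d,x)$ is not an inversion, $d\in\beta$, so $d=p$. Since $(p,2p,x)$ is not an inversion, $x<2p$.

(3) Let the parts be $x>y$. If $d$ is even, then $d/2\in\beta$, since otherwise $(d,d/2,x)$ is an inversion. So $d=2p$. Let $d$ be odd. If $x-p\notin\beta$, then (2) gives $p\in\beta$ and $d<4p$. If $x-p\in\beta$, apply the even case to $x-p$ and $y$.

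(4) This follows from (1) and (2).

(5) Otherwise $u(y)>u(y+1)$ and $u(x)<u(x+1)$, with $0\leq y<x$ and $\res(x+1)=\res(y+1)$. One of $x-y$ and $x+y+1$ is a multiple $d$ of $p$, and $(d,x,x+1)$ is an inversion.

(6) If $\beta$ is $i$-extremal, then $u$ is monotone in the same direction on all $i$-cells. Hence $\partial_d$ does not take both signs on any cell. It is symmetric about $d/2$, and $K_i$ reverses it on each cell, so no inversion is created. By (1)--(3), a settled partition is exceptional exactly when $\partial_{3p}$ takes a positive value.
\end{proof}

\begin{prop}\label{settled}
Let $\beta$ be settled, with $h(\beta)\leq1$. Apply allowed moves which reduce the size for as long as possible, and call the result $\beta^\circ$. Then all parts of $\beta^\circ$ are less than $3p$. If $\beta$ is not exceptional, then it is homogeneous.
\end{prop}

\begin{proof}
We may assume that $\beta=\beta^\circ\neq\varnothing$. Then every residue which has a removable node also has an addable node. Let $[z,\beta_1]$ be the highest maximal run of consecutive parts. The part $z$ ends in a removable node, so Lemma~\ref{shape}(5) gives $\res(\beta_1+1)=\res(z)$. That is, $\beta_1\equiv z-1$ or $\beta_1\equiv-z$. By Lemma~\ref{shape}(1)--(3), either $\beta_1=z-1+p<2p$ or $\beta_1+z\in\{p,2p,3p\}$. This proves the bound.

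Suppose that $\beta$ is not exceptional. Then either $\beta_1<p$, or $\beta_1=p+a$ with $0\leq a\leq t$ and $[p-a,p+a]\subseteq\beta$. Let $D(\mu)$ be a composition factor. By (F4), $\mu$ has the content of $\beta$, with $\mu_1\leq\beta_1$ and $\ell(\mu)\geq\ell(\beta)$. We show that $\mu=\beta$.

\textbf{Case 1:} $\beta_1<p$. Comparing contents, $\mu$ arises by exchanging some pairs $\{j,p-j\}$ contained in $\beta$ for as many pairs disjoint from $\beta$. As $\beta$ is settled, the new pairs are further from $p/2$. Any such exchange increases the sum of the squares of the parts, contrary to $\mu\trianglelefteq\beta$.

\textbf{Case 2:} $\beta_1=p+a$. If the smallest part $j$ of $\beta$ were at most $a$, the residue $j-1$ would have a removable node and no addable node. So $\beta$ has no part $\leq a$, and $\eps_i(\beta)=0$ for $i<a$. Hence $\mu$ has no normal node of residue less than $a$. The last node of a restricted partition is normal, so $\mu$ has no part $\leq a$ either.

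Compare contents again, using Lemma~\ref{shape}(1). We find that $\mu$ arises from $\beta$ by deleting $c$ pairs $\{j,p-j\}$ with $a<j\leq t$, deleting $e$ pairs $\{p-j,p+j\}$ with $1\leq j\leq a$, and inserting $c+2e$ parts equal to $p$. Then $\ell(\mu)=\ell(\beta)-c$, so $c=0$.

Suppose that $e>0$. If the pair $\{p-j,p+j\}$ were kept and the pair for $j+1$ deleted, then the part $p-j$ would end in a normal node of residue $j<a$. So the pair $\{p-1,p+1\}$ is deleted. The $0$-signature of $\mu$, read from the bottom, is therefore $+-+$. The cogood node lies in a row of length $p$, and $\tilde f_0\mu$ has $\ell(\beta)$ parts. But $f_0S(\beta)$ is a multiple of $S(\beta\cup\{1\})$. By (F3) and (F4), $\tilde f_0\mu$ has at least $\ell(\beta)+1$ parts, a contradiction.
\end{proof}

\section{Partitions with a full runner}

Throughout this section $\kappa=(j+(m-1)p,\dots,j+p,j)$, where $1\leq j\leq p-1$. This partition is a core.

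We recall Sergeev duality from \cite{S,BK1,BK2}. Let $Q$ be the endomorphism algebra of the $\mathcal Y_n$-module $(\mathcal O^{m|m})^{\otimes n}$. This is a signed permutation module and $p$ is odd, so the formation of $Q$ commutes with reduction.

Over $\mathcal K$, the simple $Q$-modules $W(\nu)$ correspond to the $S(\nu)$ with $\ell(\nu)\leq m$. Their characters are $2^{\lceil\ell(\nu)/2\rceil}P_\nu(x_1,\dots,x_m)$, where $P_\nu$ is Schur's $P$-function. Over $\mathcal F$, the simple $Q$-modules are the polynomial highest weight modules $L_Q(\mu)$ of the supergroup $Q(m)$. If $\mu$ has $m$ parts prime to $p$, the highest weight space of $L_Q(\mu)$ is the simple module of a non-degenerate Clifford algebra on $m$ generators.

By the linkage principle \cite{BK2}, $W(\kappa)$ reduces to $L_Q(\kappa)$. By the tensor product theorem \cite{BK2}, $L_Q(\kappa+p\alpha)$ is the product of $L_Q(\kappa)$ with the Frobenius twist of the simple $GL_m$-module $L_0(\alpha)$.

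\begin{thm}\label{carter}
Let $p$ be any odd prime and let $\ell(\alpha)\leq m$. Then $\la=\kappa+p\alpha$ is homogeneous if and only if $\alpha$ is Carter.
\end{thm}

\begin{proof}
If $\ell(\nu)=m$, then $P_\nu=\det(x_r^{\nu_s})\prod_{r<s}(x_r+x_s)/(x_r-x_s)$. Therefore $P_{\kappa+p\gamma}=P_\kappa\cdot s_\gamma(x_1^p,\dots,x_m^p)$, and so
\begin{equation}\label{dec}
[W(\kappa+p\gamma):L_Q(\la)]=[\Delta(\gamma):L_0(\alpha)],
\end{equation}
where $\Delta(\gamma)$ is the Weyl module for $GL_m$. The right side vanishes for all $\gamma\neq\alpha$ exactly when the Specht module $S^\alpha$ is the Young module $Y^\alpha$. This means that $\alpha$ is $p$-regular and $S^\alpha$ is simple. By the theorem of James and Murphy \cite{J,JM}, it holds exactly when $\alpha$ is Carter.

Let $M$ be the $\la$-weight space of the tensor space and $e\in Q$ the projection onto it. The constituents $S(\nu)$ of $\mathcal KM$ satisfy $\nu\trianglerighteq\la$ and $\ell(\nu)\leq m$. Those with the content of $\la$ have all their parts $\equiv j$, so they are of the form $\kappa+p\gamma$ with $\gamma\trianglerighteq\alpha$. The others are split off by a block idempotent. Let $\pi$ be the projection of $\mathcal KM$ onto its $S(\la)$-isotypic component.

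The only composition factor of the reduction of $eW(\la)$ is $eL_Q(\la)$. Thus $\pi\in eQe$ if and only if $L_Q(\la)$ occurs in no other $W(\nu)$. By \eqref{dec}, $\pi$ preserves $M$ if and only if $\alpha$ is Carter.

Suppose that $\la$ is homogeneous. The number $\Sigma(\kappa+p\gamma)$ has the form $\text{const}+\sum_rF(\gamma_r)$ with $F$ strictly convex. So it exceeds $\Sigma(\la)$ when $\gamma\triangleright\alpha$. By Lemma~\ref{ladder}(1), the ladder word of $\la$ is then not a word of $\kappa+p\gamma$. Hence $S(\la)$ shares no composition factor with any other constituent of $\mathcal KM$, and $\pi$ preserves $M$.

Conversely, suppose that $\pi$ preserves $M$, and let $Y$ be the reduction of $\pi M$. It is self-dual, being an orthogonal summand of a signed permutation module. The algebra $\End(Y)$ is the reduction of $\pi Q\pi$, so it has dimension $2^m$. It acts on $eL_Q(\la)$ through a simple superalgebra of dimension $2^m$, and is therefore itself simple. Thus $Y$ is a sum of copies of a self-dual module $Y_0$ whose non-zero even or odd endomorphisms are invertible. A simple quotient of $Y_0$ is also a submodule, by duality. So $Y_0$ is simple.
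\end{proof}

\begin{remark}
For $p=3$ every core has the form $\kappa$. The partitions in Theorem~\ref{carter} are then exactly the special partitions excluded from the main theorem of \cite{FM}.
\end{remark}

\begin{lem}\label{skew}
Suppose that $\la$ has exactly $m$ parts $\equiv j$ and none $\equiv-j$. Then $\la$ is homogeneous if and only if $\ch(\la/\kappa)$ is.
\end{lem}

\begin{proof}
A $p$-strict partition with the content of $\la$ has at least $m$ parts $\equiv j$, so its diagram contains $\kappa$. The diagram of $\kappa$ is the union of the first few ladders. By (F5), every composition factor $D$ of $S(\la)$ has a word beginning with the ladder word $\mathbf k$ of $\kappa$. At each stage $\mathbf k$ strips off the largest possible power of a letter. By (F2), the terms of $\ch D$ beginning with $\mathbf k$ sum to a positive multiple of $\mathbf k\cdot\ch N_D$, where $N_D$ is simple and determines $D$. The corresponding terms of $\ch\la$ sum to a positive multiple of $\mathbf k\cdot\ch(\la/\kappa)$.
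\end{proof}

The next proof uses arguments on heads and socles which are familiar for quiver Hecke algebras \cite{LV,KKKO}.

\begin{thm}\label{stack}
Let $\la=\beta+p\alpha$ be stacked on $\beta$. Then $\la$ is homogeneous if and only if $\beta$ is homogeneous and $\alpha$ is Carter.
\end{thm}

\begin{proof}
We may assume that $\alpha\neq\varnothing$. Let $j$ be the full runner, and let $\kappa$ consist of the parts of $\beta$ on it. Delete the positive integers $\equiv\pm j$ and renumber the rest. The other parts of $\beta$ then form a strict partition $\bar\beta$.

For $i=\res(j+1)$, neither $\beta$ nor $\la$ has a removable $i$-cell. So $K_i$ is allowed for both. It gives a stacked pair with the same $\alpha$ and $\bar\beta$, in which $(j,m)$ is replaced by $(j+1,m)$, or by $(1,m+1)$ if $j=p-1$. We may therefore choose $j$ freely and take $m$ large. Then the two pieces of $\la/\kappa$ lie in rows which are far apart, and
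\[
\ch(\la/\kappa)=\ch((\kappa+p\alpha)/\kappa)*\ch(\beta/\kappa).
\]
The shuffle algebra has no zero divisors. So if the product is homogeneous, then so are both factors. The ``only if'' part now follows from Lemma~\ref{skew} and Theorem~\ref{carter}.

For the converse we use induction on $|\bar\beta|$. The case $\bar\beta=\varnothing$ is Theorem~\ref{carter}. Otherwise let $x$ be the smallest part of $\beta$ off runner $j$, and put $i=\res(x)$. We can arrange that $i\notin\{\res(j),\res(j+1)\}$. Indeed, $j=t$ will do unless $x\equiv t+2$, and in that case the choice $j=1$ makes $x\equiv t+1$. Now $a=\eps_i(\beta)>0$, and $\la^{-i}=\beta^{-i}+p\alpha$ is homogeneous by induction.

Let $M$, $N$ and $N'$ be the simple modules belonging to $(\kappa+p\alpha)/\kappa$, $\beta/\kappa$ and $\beta^{-i}/\kappa$. By Lemmas~\ref{skew} and~\ref{mult}(2), $M\circ N'\cong N'\circ M$ is a sum of copies of a simple module $H$. No word of $M$ begins or ends with $i$, so $\eps_i(H)=0$.

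The content of $M$ is a multiple of the null root. Take $\Lambda$ with $\langle h_i,\Lambda\rangle=0$ and its other coordinates large. In $B(\Lambda)$ we have $\varphi_i(M)=\eps_i(M)=0$. So by (F3), $\tilde f_iM$ has a word beginning with $i$. By (F2) it is then the simple module in the head of $L(i)\circ M$, and hence the one in the socle of $M\circ L(i)$. It does not occur in the radical, so the radical is zero. Thus $M\circ L(i)\cong L(i)\circ M$.

The module $N$ is a quotient of $N'\circ L(i)^{\circ a}$. It follows that both $M\circ N$ and $N\circ M$ are quotients of a sum of copies of $H\circ L(i)^{\circ a}$. Their heads therefore consist of copies of one simple module, which does not occur in their radicals. By duality, the socle of $M\circ N$ consists of copies of the same module. So the radical is zero and $M\circ N$ is homogeneous. Apply Lemma~\ref{skew}.
\end{proof}

\section{The shape of a homogeneous partition}

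In this section $\la$ is homogeneous and $h(\la)\leq1$. By Lemmas~\ref{sort} and~\ref{mult}(1), the same then holds for every $\la^{\pm i}$.

\begin{prop}\label{restricted}
If $\la$ has no isolated part, then it is settled.
\end{prop}

\begin{proof}
We begin with three observations.

First, $\la^{\pm i}$ has no isolated part. This is because every part stays in its cell, the parts are packed towards the same end of every cell, and the cells are periodic modulo $p$.

Second, we have
\begin{itemize}
\item[(S)] no addable $i$-cell lies below a removable $i$-cell.
\end{itemize}
Otherwise Lemma~\ref{ladder}(2) gives $\lad(r,\la_r)\geq\lad(s,\la_s+1)$ for some $r<s$. Since $\la_r\leq\la_s+p(s-r)$, equality must hold here, and $p$ must divide $\la_s$. Then either $h(\la)\geq2$ or the smallest part is $p$, and both are excluded.

Third, the points $x,x'$ of an inversion $(d,x,x')$ never lie in one cell $C$. Otherwise $C$ is removable and $C-d$ is addable, so (S) forces $C=d-C$. Then $C=\{x-1,x,x+1\}$ has pattern $101$, contrary to Lemma~\ref{mult}(1).

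We now use induction on the weight. Let $\mathcal C$ be the set of partitions reached from $\la$ by allowed moves. If $\nu\in\mathcal C$ is not $i$-extremal, then $\nu^{-i}$ is settled.

\textbf{Step 1:} \textsl{There is no part $kp$ with $k\geq2$.} Suppose that there is one, and let $\nu\in\mathcal C$. A settled partition has no such part. So $\nu$ is $i$-extremal for all $i\neq0$, and it is $0$-extremal unless $kp\pm1\notin\nu$. In particular, within $\mathcal C$ we may permute the runners $1,\dots,p-1$ in any way which commutes with $j\mapsto p-j$.

The integers $1$ and $p-1$ are not both parts of $\nu$. Otherwise the cell of $0$ is removable and that of $p$ is addable. Then $\nu$ is not $0$-extremal, so the cell of $kp$ is removable, contrary to (S). Hence we can place any pair of opposite runners at $1$ and $p-1$ in such a way that $1\notin\nu$.

In this position no $0$-cell is removable, by (S). So $kp-1\in\nu$ and $p+1\notin\nu$. Apply $K_0$ and then interchange runners $1$ and $p-1$. This \textsl{raises} runner $p-1$: it replaces $u(z)$ by $u(z-p)$ for $z\equiv-1$, and fixes the other pairs of runners. Again $1$ is not a part, so we may repeat. We conclude that $u(z)=1$ for all $z\equiv-1$ with $z<kp$. Thus in each pair one runner is empty and the other has its lowest $k$ places occupied.

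As $t\geq2$, we may place two of the non-empty runners at $1$ and $2$, after raising each as often as we like. By $1$-extremality, the set of occupied heights on one contains that on the other. If we give them the same number of beads, the two sets are equal. If we then raise one of them once more, we see that this set has no gaps. It follows that $\mathcal C$ contains
\[
\nu=\rho\cup\{kp\},\qquad\rho=\{sp+j: 0\leq s<k,\ 1\leq j\leq t\}.
\]

Let $\mu$ be obtained from the core $\rho$ by replacing $1$ with $kp+1$. Then $\mu^{-0}=\nu^{-0}$, and $\tau(\nu/\nu^{-0})=2\tau(\mu/\nu^{-0})$. Lemma~\ref{compare} gives $\ch\nu\leq2\ch\mu$. Since $\rho$ is the only strict partition with its content, $\ch(\nu/\rho)\leq2\ch(\mu/\rho)$.

The diagram $\nu/\rho$ has one node in each of the columns $1,\dots,kp$, and $\mu/\rho$ has one in each of $2,\dots,kp+1$. In a tableau, column $z+1$ precedes column $z$ if $z\in\rho$, and follows it otherwise. Consider the word $\mathbf g_1\mathbf g_{k-1}$, where
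\[
\mathbf g_s=t^s(t-1)^{2s}\cdots1^{2s}0^{2s}.
\]
The non-zero letters of $\mathbf g_1$ fill the columns $sp+2,\dots,sp+p-1$ for some $s$. In $\nu/\rho$, the two zeros which follow force $s=0$ and can be added in two orders. In $\mu/\rho$, they force $s=k-1$ and can be added in one order. The non-zero letters of $\mathbf g_{k-1}$ contribute equally in the two cases. The last $2k-2$ nodes contain $k-2$ adjacent pairs for $\nu$, and $k-1$ adjacent pairs for $\mu$. So the coefficient for $\nu$ is four times the non-zero coefficient for $\mu$, a contradiction.

\textbf{Step 2:} \textsl{Every inversion has $x\equiv x'$.} Otherwise choose, over all of $\mathcal C$, an inversion $(d,x,x')$ with $x\not\equiv x'$ and $x'-x$ least. We may assume that it belongs to $\la$.

It is impossible that $x$ is the left end of its $i$-cell and $x'$ the right end of its $i$-cell, unless both cells are points. For if $\la$ is $i$-extremal, then $K_i$ shortens the inversion. If it is not, then by the third observation the sum of $\partial_d$ is negative on the first cell and positive on the second. These sums are the same for $\la^{-i}$, which is settled, a contradiction.

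If $x\not\equiv0$, take $i=\res(x+1)$. We get $\res(x'+1)=i$, so $x'\equiv-x-1$. If $x'\not\equiv0$, take $i=\res(x')$. We get $\res(x)=i$, so $x'\equiv1-x$. These cannot both hold, and two cases remain.

If $x'\equiv0$ and $x\equiv-1$, then $x'=p$ by Step 1, so $x=p-1$ lies in the same cell. This is impossible. If $x\equiv0$ and $x'\equiv1$, then $x'-1>x\geq p$ is not a part, so the $0$-cell of $x'$ is removable. By (S), $x-1\notin\la$, and so $\partial_d(x-1)\leq0$. The argument above now applies with $i=0$ and gives a contradiction.

\textbf{Step 3.} Let $(d,x,x')$ be an inversion. By Steps 1 and 2, $x\equiv x'\not\equiv0$. Put $d'=x'-x$. By Step 2, neither $(d',d',x')$ nor $(p,2p,x')$ is an inversion. Hence $d'=p\in\la$ and $x<p$. Then $d=p$, and $(p,x,p)$ is an inversion, contrary to Step 2.
\end{proof}

\begin{prop}\label{necessary}
One of the following holds.
\begin{itemize}
\item[(a)] $\la=(kp)$.
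\item[(b)] $\la$ is stacked on a settled partition.
\item[(c)] $2p<\la_1<3p$, both $p$ and $3p-\la_1$ are parts, and $\la_1$ is the only isolated part.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on the weight. Assume the result for weights less than $w$. All homogeneous partitions below have weight at most $w$. By Proposition~\ref{restricted} we may assume that $\la$ has an isolated part.

Call $\la$ \textsl{capped} if it has an isolated part $b\not\equiv0$ such that all larger parts are $\equiv b$. In that case put $i=\res(b)$ and $j=\res(b+1)$. We call $\la\mapsto\la^{+j}$ \textsl{lifting}, and $\la\mapsto\la^{-i}$ \textsl{lowering}. Each moves all the parts $\geq b$ to the other ends of their cells.

Lifting gives a capped partition. So does lowering, unless the $i$-cell of $b-p$ is addable. In that case the weight drops, and the induction hypothesis shows that the result is capped or settled. Therefore repeated lowering always ends at a settled partition.

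\textbf{Step 1:} \textsl{Let $\la$ be capped, and let $y>0$ with $y\equiv b$ and $y\notin\la$. Then there is no part between $y$ and $y+p$.}

Suppose that $z$ is such a part. Then $\la_1-y\geq2p$. As long as the $j$-cell of $y$ contains no part, lift $\la$, and move $y$ and $z$ to the right ends of their cells. The distance $z-y$ never increases. It decreases unless $z\equiv-y-1$, which cannot happen twice in a row. So eventually the $j$-cell of $y$ contains a part. Let $r$ be the number of parts greater than $y$. Lemma~\ref{ladder}(2) gives $\lad(r,y+1)\geq\lad(1,\la_1+1)$, that is,
\begin{equation}\label{dense}
p(r-1)\geq\la_1-y.
\end{equation}

Now lower repeatedly. If the $i$-cell of $y$ were addable, the same lemma would give $\lad(1,\la_1)\geq\lad(r+1,y)$, contrary to \eqref{dense}. So this cell is positive and contains no part. We move $y$ to its left end, and $r$ and $\la_1-y$ do not change. We finally reach a settled partition which contradicts Lemma~\ref{shape}(2).

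\textbf{Step 2:} \textsl{If $\la$ is capped and has a part $x\equiv-b$, then $p\in\la$ and $\la_1+x=3p$.}

We will change $\la$ and $x$ several times, always keeping $d=\la_1+x$ fixed. If $x-1\in\la$, then the whole $j$-cell of $x$ consists of parts, by Step 1. Lift, and replace $x$ by the left end of this cell. In this way we may assume that $x-1\notin\la$. Then $j\neq t$, again by Step 1.

Let $\mu$ be obtained by replacing $x$ with $x-1$ and $\la_1$ with $\la_1+1$. By Lemma~\ref{compare}, every word of $\la$ is a word of $\mu$.

\textsl{Case 1: $i\notin\{0,t\}$.} We have $\eps_i(\mu)=\eps_i(\la)-1$ unless $x+1\in\la$. So $x+1\in\la$. Lower $\la$, and then remove all the $j$-nodes. The second operation fixes the classes $\pm(b-1)$, so it keeps a capped partition capped. The result has the part $x+1$ but not the part $x$.

\textsl{Case 2: $i\in\{0,t\}$.} Let $[x,x']$ be the $i$-cell of $x$. We have $\eps_i(\mu)<\eps_i(\la)$ unless this whole cell consists of parts, in which case the two numbers are equal. So they are equal, and every word of $\la^{-i}$ is a word of $\mu^{-i}$.

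Compare the removable $j$-nodes of these two partitions. Each has one in the first row. The partition $\la^{-i}$ has one in the cell $\{x-1,x\}$ and none in $\{x',x'+1\}$. The partition $\mu^{-i}$ has none in $\{x-1,x\}$, and has one in $\{x',x'+1\}$ only if $x'+1\in\la$. The other cells agree. Hence $x'+1\in\la$. Lower $\la$ twice, and then remove all the $i$-nodes. As before, the last operation keeps a capped partition capped. The result has the part $x'+1$ but not the part $x'$.

In both cases we return to the same situation with a smaller partition and the same $d$, unless a lowering produces a settled partition on the way. This must happen eventually. By Lemma~\ref{shape}(3), that partition has the part $p$, and $d\leq3p$. By Lemma~\ref{mult}(1), $p$ is a part of the original $\la$. Hence $b>2p$ and $d=3p$.

\textbf{Step 3:} \textsl{The result holds if the smallest isolated part $b$ is congruent to all larger parts.}

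Suppose first that $b\not\equiv0$. If some part is $\equiv-b$, then Step 2 gives (c). Otherwise let $y>0$ be an empty place on the runner of $b$. By Step 1, the next part above $y$, if any, is isolated, and so is at least $b$. Thus $y$ lies above all the parts on other runners. Sliding the beads down this runner, we see that $\la$ is stacked on a partition $\beta$ without isolated parts. By Theorem~\ref{stack} and Proposition~\ref{restricted}, $\beta$ is settled. This is (b).

Now let $b=\la_1=kp$, and suppose that $\ell=\ell(\la)>1$. Then the smallest part is less than $p$, and $k\geq2$. By adding or removing nodes of non-zero residue, we can pack the parts in every interval $(sp,sp+p)$ to the top, or to the bottom. If some positive integer less than $p$ is not a part, we thus obtain one homogeneous partition with the part $1$ and one without it. In the first, Lemma~\ref{ladder}(2) for $(\ell,1)$ and $(1,kp+1)$ gives $\ell-1\geq k$. In the second, the same lemma for $(1,kp)$ and $(\ell+1,1)$ gives $k\geq\ell$. So $1,\dots,p-1$ are all parts.

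Suppose that there is a part between $p$ and $kp$. Pack to the bottom, add all the $1$-nodes, and remove all the $0$-nodes. The result has smaller weight and no part divisible by $p$, so it satisfies (b). But it has the part $p-2$ and a part $x>p$ with $x\equiv2$, contrary to Lemma~\ref{shape}(3).

Thus $\la=(kp,p-1,\dots,1)$. By Lemma~\ref{compare}, each of its words is a word of $\mu=(kp+1,p-1,\dots,2)$. Remove from $\la$ the last $p$ nodes of the first row, and then the rows of lengths $1,2,\dots,p-2$ in turn. This leaves $(kp-p,p-1)$.

The same sequence of residues can be removed from $\mu$ with only one outcome. The first $p-1$ letters force $(kp,p-2,\dots,1)$, and the next two force $(kp-1,p-2,\dots,2)$. After that, a row of length $s\leq p-2$ contributes $s-1$ non-zero letters and then a zero. The zero is available only if all these letters are taken from the last row. So we are left with $(kp-1)$. Its only word begins $012$, whereas $(kp-p,p-1)$ has a word beginning $010$. This contradiction proves (a).

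\textbf{Step 4:} \textsl{The smallest isolated part $b$ is congruent to all larger parts.}

Let $\la$ be a counterexample of least size. By Step 3, all smaller partitions under consideration satisfy the proposition. Any $\nu$ satisfying (a), (b) or (c) has the following two properties.
\begin{itemize}
\item[(I)] An isolated part is congruent to all larger parts.
\item[(II)] Let $a>c\geq p-1$ be incongruent parts, and suppose that the integer $y\equiv a$ in $(c-p,c)$ is not a part. Then $p\in\nu$ and $c<2p-1$.
\end{itemize}
These are clear for (a) and (c). For (b) they follow from Lemma~\ref{shape}(1), (2) and (4), because when $\alpha\neq\varnothing$ the empty places of the full runner lie above all parts on other runners.

Put $i=\res(b)$ and $\nu=\la^{-i}$. The part $b$ moves to the left end $c$ of its $i$-cell. The parts of $\nu$ below $c$ are at most $b-p-1$. So the interval $(c-p,c)$ contains no part of $\nu$, except possibly a multiple of $p$ equal to $c-p+1$.

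Suppose that $\nu$ has a part $a>c$ with $a\not\equiv c$. Since $h(\nu)\leq1$, (II) applies, so $p\in\nu$ and $c<2p-1$. The parts below $c$ are then less than $p$, and $c\not\equiv0$. Hence $c=p-1$ is the smallest part of $\nu$, and $i=0$. In case (b) this contradicts Lemma~\ref{shape}(1), since neither $t$ nor $t+1$ is a part. In case (c) it forces $\nu_1=2p+1$, which is impossible because $\nu$ has no removable $0$-node.

So the parts $\geq b$ of $\la$ lie in distinct translates of the $i$-cell of $b$ by multiples of $p$. If one of them, say $a$, is at the left end of its cell, then $\la^{-\res(a)}$ violates (I). In that partition $b$ is still isolated, and $a$ has moved to a place incongruent to $b$, because $p\geq5$.

The only remaining possibility is that $i=0$, one of these parts is a multiple $kp$, and the others are $\equiv1$. Then $(\la^{+1})^{-0}$ has smaller weight and no part divisible by $p$. In it the parts in question have become $kp-1$ and some parts $\equiv2$. If $c'$ is the least of them, there is no part in $(c'-p,c')$. This contradicts (II).
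\end{proof}

\section{The classification}

\begin{proof}[Proof of the Theorem]
(1) Use the notation of (F4). Every simple supermodule has length two on restriction to $\wt A_n$. So the reduction of a character labeled by $\la$ has at least $2^{(h(\la)-x+y)/2}$ constituents for $\wt S_n$, and at least $2^{(h(\la)+x-y)/2}$ for $\wt A_n$. Equality holds exactly when $\la$ is homogeneous. Since $h(\la)+x-y$ is even, (1) follows.

(2) and (3). The partition $(kp)$ has only one word, so it is homogeneous. Case (c) of Proposition~\ref{necessary} is excluded by the hypotheses. By that proposition and Theorem~\ref{stack}, any other $\la$ is homogeneous if and only if $\la=\beta+p\alpha$ is stacked on a settled homogeneous $\beta$, with $\alpha$ Carter. The runner opposite a full runner is empty, so $\beta$ is exceptional if and only if $\la$ is. Now apply Proposition~\ref{settled} and Lemma~\ref{sort}.
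\end{proof}

When no part is divisible by $p$ there are no exceptional partitions. By (1), this case covers all self-associate spin characters of $\wt S_n$, and all spin characters of $\wt A_n$ which extend to $\wt S_n$. For these characters the classification is therefore complete.

\begin{corl}
Let $p\geq5$ and $h(\la)=0$. The characters labeled by $\la$ are irreducible modulo $p$ if and only if $\la=\beta+p\alpha$ is stacked on
\[
\beta=\rho\cup\{j,p-j:j\in J\},
\]
where $\alpha$ is Carter, $\rho$ is a core, and $J$ consists of the $|J|$ largest integers $j\in\{1,\dots,t\}$ for which $j,p-j\notin\rho$.
\end{corl}

\begin{proof}
By Lemma~\ref{shape}(2) and (3), a settled partition with no part divisible by $p$ is the union of a core with some pairs $\{j,p-j\}$ on otherwise empty runners. Such a union is settled exactly when no empty pair is nearer to $p/2$ than an occupied pair.
\end{proof}

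\begin{examp*}
For $p=7$, the characters labeled by $(8+7k,4,3,1)$ are irreducible for every $k\geq0$, and those labeled by $(8+7k,5,2,1)$ never are.

For $p=5$, the partition $(7,6,5,4,2)$ is settled and its runner $2$ is full. So $(7+5k,6,5,4,2)$ is homogeneous for every $k\geq0$. It gives irreducible reductions for $\wt S_n$ when $k$ is even, and for $\wt A_n$ when $k$ is odd.
\end{examp*}

\begin{remark}
An exceptional homogeneous partition with $h(\la)=1$ and $\la_1<3p$ must satisfy (b) or (c) of Proposition~\ref{necessary}. We have not determined which of these finitely many candidates are homogeneous. An undecided example for $p=5$ is the settled partition $(8,7,5,4,2)$.
\end{remark}

\end{document}
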